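\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathscr F}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\calL}{\mathscr L}
\newcommand{\one}{\mathbf 1}
\newcommand{\SMR}{\mathrm{SMR}}

\begin{document}

\title[Extrapolation of stochastic maximal regularity]{Extrapolation properties of stochastic maximal $L^p$-regularity with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how stochastic maximal $L^p$-regularity of the equation $du+Au\,dt=f\,dt+(Bu+g)\,dW$ can depend on $p$ and on power weights in time. For $B=0$ it is known to depend on neither. For an arbitrary autonomous pair $(A,B)$ on a subspace of $L^q$, $q\ge2$, we show that the good exponents $p>2$ form an open interval, and that regularity passes from $p$ to every $r\in[q,p]$. There are no other restrictions: every interval compatible with this occurs, already for $A=-\Delta$. In particular, for $q>2$ regularity can hold for all large $p$ and fail for small $p$. Independence of the weight fails even on $L^2$, and every threshold for the weight occurs.
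\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns optimal $L^p$-estimates for the linear equation
\begin{equation}\label{eq:SEE}
du+Au\,dt=f\,dt+(Bu+g)\,dW,\qquad u(0)=0,
\end{equation}
where $A\in\calL(X_1,X_0)$ and $B\in\calL(X_1,\gamma(H,X_{1/2}))$ do not depend on $(t,\omega)$. As in the case of transport noise, $B$ has the highest order allowed by scaling and need not be small. We write $(A,B)\in\SMR_{p,\kappa}$ if \eqref{eq:SEE} has stochastic maximal $L^p$-regularity with the weight $t^\kappa$ (Definition \ref{def:SMR}), and $\SMR_p:=\SMR_{p,0}$. Such estimates are the linear input of the theory of nonlinear SPDEs in critical spaces \cite{AV22,AV25}. There one has to vary $p$ and $\kappa$, both to match the scaling of the nonlinearity and to bootstrap regularity.

Without multiplicative noise this can always be done. Deterministic maximal regularity is independent of $p$ \cite{Dore} and of $\kappa$ \cite{PS}. Agresti and Veraar \cite{AV20} developed a stochastic version of Dore's theory for $B=0$, which includes the independence of $\kappa$, and Lorist and Veraar \cite{LV} proved the independence of $p\in(2,\infty)$. Sufficient conditions for $B=0$ are given in \cite{NVW12}. Necessary conditions and characterizations have recently been obtained in \cite{LNVW,New,Opt}.

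For $B\ne0$, estimates for all $p$ are available for classes of second order equations (see \cite{Kry,PV}). On the other hand, Brze\'zniak and Veraar \cite{BV} found that well-posedness may be lost for large $p$. Bechtel and Veraar \cite{BeV} showed that for coercive pairs on Hilbert spaces, under a symmetry condition, one can pass from $p=2$ to some $p>2$. Extrapolation of stochastic maximal regularity is listed as Problem 3 in the survey \cite{AV25}. Our first theorem settles the question of extrapolation in $p$ for autonomous pairs on $L^q$-spaces and their subspaces. Set
\[I(A,B):=\{p\in(2,\infty):(A,B)\in\SMR_p\}.\]

\begin{theorem}\label{thm:main}
Let $q\in[2,\infty)$ and $d\ge1$. For a set $I\subseteq(2,\infty)$ these conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $I=I(A,B)$ for some pair $(A,B)$ such that $X_0$ and $X_1$ are isomorphic to closed subspaces of an $L^q$-space.
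\item $I=I(-\Delta,B)$ for some $B$, where $X_0=L^q(\R^d)$ and $X_1=W^{2,q}(\R^d)$.
\item $I=\varnothing$, or $I=(p_-,p_+)$ with $p_-\in\{2\}\cup(2,q)$ and $p_-<p_+\le\infty$.
\end{enumerate}
If $q=2$, then $I(A,B)\neq\varnothing$ if and only if $(A,B)\in\SMR_2$.
\end{theorem}

Thus on Hilbert spaces the exponent can always be lowered to $2$. On $L^q$ it can always be lowered to $q$, but to no prescribed smaller value. The second theorem shows that \cite[Theorem 7.9]{AV20} has no analogue for $B\neq0$, even if $q=2$.

\begin{theorem}\label{thm:weights}
Let $q\in[2,\infty)$, $d\geq 1$ and $p\in(2,\infty)$. For every pair as in Theorem \ref{thm:main}(1) there is a $\kappa_0\in[0,\frac p2-1]$ such that
\[\{\kappa\in[0,\tfrac p2-1):(A,B)\in\SMR_{p,\kappa}\}=[0,\kappa_0).\]
Every $\kappa_0\in[0,\frac p2-1]$ occurs for some pair $(-\Delta,B)$ on $L^q(\R^d)$.
\end{theorem}

No coercivity, smallness or functional calculus is assumed in the positive results. The operators $B$ in the examples are nonlocal and the noise is cylindrical. We make no claim about which sets occur for differential operators $B$.

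In Section \ref{s:spectral} we show that $B$ can be deformed to $0$ without losing maximal regularity. This turns the problem into a spectral one. In Section \ref{s:extra} we prove the extrapolation down to $q$. The solution operator of \eqref{eq:SEE} has a random, anticipating kernel, so the Calder\'on--Zygmund theory of \cite{LV} does not apply to it. We use a maximal estimate with respect to the \emph{initial} time instead. The counterexamples of Sections \ref{s:counter} and \ref{s:weights} use the gap between different moments of a Wiener chaos, which also lies behind \cite{BV}. Our example for the right endpoint $p_+$ is a variant of theirs. For the left endpoint and for the weights we construct cascades which carry this gap from high to low frequencies.

\subsubsection*{Notation}
The symbols $\lesssim$ and $\eqsim$ denote one-sided and two-sided estimates up to constants. We abbreviate $\|\cdot\|_{X_\theta}$ to $\|\cdot\|_\theta$ for $\theta\in\{\frac12,1\}$. For integers $k\ge0$ we put $t_k:=2^{-k}$ and $J_k:=(t_{k+1},t_k]$.

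\section{Preliminaries}

\subsection{Setting and main definition}

\begin{assumption}\label{ass}
Let $q\in[2,\infty)$. The complex Banach spaces $X_0,X_1$ are isomorphic to closed subspaces of a space $L^q(\OO)$, the embedding $X_1\hookrightarrow X_0$ is dense, and $X_{1/2}:=[X_0,X_1]_{1/2}$. Moreover, $H\ne\{0\}$ is a separable Hilbert space, $A\in\calL(X_1,X_0)$ and $B\in\calL(X_1,\gamma(H,X_{1/2}))$.
\end{assumption}

This is assumed throughout. A \emph{stochastic basis} is a filtered probability space $(\Omega,(\F_t)_{t\geq 0},\mathbb P)$ with a cylindrical Brownian motion $W$ in $H$. We call $(p,\kappa)$ \emph{admissible} if $p\in(2,\infty)$ and $0\le\kappa<\frac p2-1$, or if $p=q=2$ and $\kappa=0$. Let $L^p_\kappa(T;E)$ be the space of progressively measurable processes in $L^p(\Omega\times(0,T),t^\kappa\,d\mathbb P\,dt;E)$. Put $\X_{p,\kappa}(T):=L^p_\kappa(T;X_1)$ and $\X_p(T):=\X_{p,0}(T)$.

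\begin{definition}\label{def:SMR}
Let $(p,\kappa)$ be admissible. We write $(A,B)\in\SMR_{p,\kappa}$ if for all $T<\infty$, $f\in L^p_\kappa(T;X_0)$ and $g\in L^p_\kappa(T;\gamma(H,X_{1/2}))$, equation \eqref{eq:SEE} has a unique strong solution $u\in\X_{p,\kappa}(T)$, and
\begin{equation}\label{eq:est}
\|u\|_{\X_{p,\kappa}(T)}\le C_T\big(\|f\|_{L^p_\kappa(T;X_0)}+\|g\|_{L^p_\kappa(T;\gamma(H,X_{1/2}))}\big).
\end{equation}
\end{definition}

Multiplying $u$ by an exponential shows that adding a constant to $A$ does not affect this property.

\subsection{Martingale and moment inequalities}

If $E$ is a UMD space and $r\in[2,\infty)$, then by \cite{NVW07}
\begin{equation}\label{eq:BDG}
\Big\|\int_0^TG\,dW\Big\|_{L^r(\Omega;E)}\eqsim\|G\|_{L^r(\Omega;\gamma(L^2(0,T;H),E))}.
\end{equation}
If $E$ has type $2$, the $\gamma$-norm is dominated by the norm of $L^2(0,T;\gamma(H,E))$. Also $\gamma(\mathcal H,L^q(\OO;E))=L^q(\OO;\gamma(\mathcal H,E))$ for Hilbert spaces $\mathcal H$ (see \cite[Chapter 9]{HNVW2}). For $L^q(\OO)$-valued martingales we have the lattice version of Doob's inequality,
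\begin{equation}\label{eq:Doob}
\big\|\sup_\tau|M(\tau)|\big\|_{L^r(\Omega;L^q(\OO))}\lesssim\sup_\tau\|M(\tau)\|_{L^r(\Omega;L^q(\OO))}
\end{equation}
(see \cite[Section 3.2]{HNVW1}). Suprema of families of functions are always lattice suprema. We also use the Fefferman--Stein inequality: the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^a(\R;\ell^b)$ for $a,b\in(1,\infty)$.

Let $\nu\geq2$. For independent $\eta_i\ge0$, Rosenthal's inequality \cite{Ros} reads
\begin{equation}\label{eq:Ros}
\E\Big(\sum_i\eta_i\Big)^{\nu/2}\lesssim_\nu\Big(\sum_i\E\eta_i\Big)^{\nu/2}+\sum_i\E\eta_i^{\nu/2}.
\end{equation}
For $Z$ in the $n$-th Wiener chaos, hypercontractivity \cite[Chapter 5]{Jan} gives
\begin{equation}\label{eq:hyper}
\|Z\|_{L^\nu}\le(\nu-1)^{n/2}\|Z\|_{L^2}.
\end{equation}
The Hermite polynomials $h_n$, normalized in $L^2$ of the Gaussian measure, satisfy
\begin{equation}\label{eq:Hermite}
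\limsup_{n\to\infty}\|h_n\|_{L^\nu}^{1/n}\ge(\nu-1)^{1/2}.
\end{equation}
Indeed, $e^{ax-a^2/2}=\sum_n a^nh_n(x)/\sqrt{n!}$ has $L^\nu$-norm $e^{(\nu-1)a^2/2}$. If the upper limit is less than $c$, this norm is $O(e^{c^2a^2/2})$ by Cauchy--Schwarz, so $c^2\ge\nu-1$.

\subsection{Additive noise}

The next proposition collects what we need about $B=0$. As usual, $S*f(t)=\int_0^tS(t-s)f(s)\,ds$ and $S\diamond g(t)=\int_0^tS(t-s)g(s)\,dW(s)$. A subscript on $\diamond$ indicates a different driving noise.

\begin{proposition}\label{prop:add}
Suppose that $(A,0)\in\SMR_p$ for some $p$. Then $-A$, with domain $X_1$, generates an analytic semigroup $S$ on $X_0$. Moreover, $(A,0)\in\SMR_{r,\kappa}$ for all admissible $(r,\kappa)$, all $H$ and all stochastic bases, and
\begin{equation}\label{eq:cotype}
\sum_{k\ge0}t_k^{q/2}\|S(t_k)y\|_{\gamma(H,X_1)}^q\lesssim\|y\|_{\gamma(H,X_{1/2})}^q.
\end{equation}
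\end{proposition}

\begin{proof}
Taking $g=0$ we see that $A$ has deterministic maximal regularity. This gives analyticity \cite{Dore} (see \cite[Section 1]{ACFP} for the present setting) and all the required estimates for $S*f$ \cite{Dore,PS}. We may assume that $S$ is exponentially stable. Then $\|S(t)\|+t\|S'(t)\|\lesssim t^{-1/2}e^{-\delta t}$ in $\calL(X_{1/2},X_1)$ for some $\delta>0$. The proofs of \cite[Proposition 3.7, Theorems 3.9 and 5.2]{AV20} show that the $L^p$-estimate for $S\diamond g$ holds on $\R_+$, for all $H$ and all bases. By \cite[Theorem 1.2]{LV}, an $L^p$-bounded stochastic convolution with such a kernel is bounded on $L^r(w)$ for all $r>2$ and $w\in A_{r/2}$. This covers $w=t^\kappa$.

Taking $g$ constant gives $\|S(\cdot)y\|_{\gamma(0,1;X_1)}\lesssim\|y\|_{1/2}$, as in \cite[Lemma 4.2]{AV20}. Together with the It\^o isometry this settles the case $r=q=2$. The families $\{S(t_k-t):t\in J_{k+1}\}$ are $\gamma$-bounded on $X_1$, uniformly in $k$, because the integrals of the norms of their derivatives are bounded \cite[Section 8.5]{HNVW2}. The $\gamma$-multiplier theorem yields $t_k^{1/2}\|S(t_k)y\|_1\lesssim\|S(\cdot)y\|_{\gamma(J_{k+1};X_1)}$. Since $X_1$ has cotype $q$, we obtain \eqref{eq:cotype} for $H=\R$. Applying this to Gaussian sums gives the general case.
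\end{proof}

\section{A spectral characterization}\label{s:spectral}

\subsection{Reducing the noise}

\begin{lemma}\label{lem:basis}
Let $(A,B)\in\SMR_{p,\kappa}$. On every stochastic basis, \eqref{eq:SEE} has a solution satisfying \eqref{eq:est}, with a constant independent of the basis. Moreover, $(A,B)\in\SMR_p$.
\end{lemma}

\begin{proof}
If the data are adapted to $W$, the conditional expectation of the solution given $W$ is again a solution. By uniqueness, the solution is an adapted functional of $W$, and it vanishes as long as the data do. It can therefore be transferred to any basis.

On a general basis it suffices, by density, to consider finite sums
\[(f,g)=\sum_i\one_{F_i}\one_{(s_i,s_i']}(x_i,y_i),\qquad F_i\in\F_{s_i},\quad s_1\le s_2\le\dots.\]
A solution is $\sum_i\one_{F_i}u_i$, where $u_i$ corresponds to the data $\one_{(s_i,s_i']}(x_i,y_i)$. The conditional law of $\one_{F_i}$ given $W,\one_{F_1},\dots,\one_{F_{i-1}}$ depends on $W$ only through $W|_{[0,s_i]}$. Hence, without changing the joint law, we may assume that $\one_{F_i}=\phi_i(W|_{[0,s_i]},\zeta)$, where $\zeta$ is a vector of uniform variables independent of $W$. Apply \eqref{eq:est} for each fixed $\zeta$ and integrate the $p$-th powers.

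For the last assertion, extend the basis to the left by a unit interval on which the data vanish. Since $t^\kappa\eqsim1$ on $(1,T+1)$, we get a solution with the unweighted estimate. It is unique because $\X_p(T)\subseteq\X_{p,\kappa}(T)$.
\end{proof}

\begin{proposition}\label{prop:scale}
If $(A,B)\in\SMR_{p,\kappa}$, then $(A,zB)\in\SMR_{p,\kappa}$ for all $z\in[0,1]$.
\end{proposition}

\begin{proof}
Fix $T$. Let $\mathbb M$ be the space of $u\in\X_{p,\kappa}(T)$ of the form $u=\int_0^\cdot F\,dt+\int_0^\cdot G\,dW$, with $(F,G)$ in the data space of Definition \ref{def:SMR}. With the norm $\|u\|+\|F\|+\|G\|$ it is a reflexive Banach space. We must show that $\mathcal L_zu:=(F+Au,G-zBu)$ is invertible.

Choose deterministic step functions $r_n:(0,T)\to\{-1,1\}$ which converge weak$^*$ to $z$. Apply Lemma \ref{lem:basis} to the Brownian motion $\int r_n\,dW$ and the data $(f,r_ng)$. This gives $u_n$ with $\|u_n\|_{\mathbb M}\le C\|(f,g)\|$ and
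\[du_n+Au_n\,dt=f\,dt+(r_nBu_n+g)\,dW.\]
Along a subsequence, $u_n\to u$ weakly in $\mathbb M$. For $\eta\in L^{p'}(\Omega;X_0^*)$, the functions $t\mapsto\E\langle u_n(t),\eta\rangle$ converge pointwise and boundedly, hence in $L^1(0,T)$. Testing against $\one_{(a,b)}\eta$ identifies every weak limit point of $r_nu_n$ in $\X_{p,\kappa}(T)$ as $zu$. Thus $\mathcal L_zu=(f,g)$ and $\|u\|_{\mathbb M}\le C\|(f,g)\|$.

In particular, $\|\mathcal L_z^{-1}\|\le C$ whenever $z\in[0,1]$ and the inverse exists. It exists for $z=1$, and the method of continuity completes the proof.
\end{proof}

\subsection{Spectral criterion and interpolation}

By the last two results, $(A,B)$ belongs to no class $\SMR_{p,\kappa}$ unless Proposition \ref{prop:add} applies. From now on we assume that it does. Then
\[\K v:=S\diamond(Bv)\]
defines a bounded operator on $\X_{p,\kappa}(T)$ for all admissible $(p,\kappa)$. It is \emph{causal}: if $v$ vanishes on $(0,s)$, then so does $\K v$.

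\begin{proposition}\label{prop:spec}
Fix $T\in(0,\infty)$ and an admissible pair $(p,\kappa)$. The next three conditions are equivalent, and they do not depend on the stochastic basis.
\begin{enumerate}[\rm(1)]
\item $(A,B)\in\SMR_{p,\kappa}$.
\item $1-z\K$ is invertible on $\X_{p,\kappa}(T)$ for every $z\in[0,1]$.
\item $\|Q(\K)\|_{\calL(\X_{p,\kappa}(T))}<1$ for some polynomial $Q$ with $Q(1)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{eq:SEE} is equivalent to $u=\K u+S*f+S\diamond g$. Conversely, $u=\K u+v$ means that $u-v$ solves \eqref{eq:SEE} with data $(0,Bv)$. So (1) says that $1-\K$ is invertible on every finite interval, and (2) follows from (1) by Proposition \ref{prop:scale}.

If (2) holds, finitely many Neumann expansions along $[0,1]$ show that $(1-\K)^{-1}$ is a norm limit of polynomials $P(\K)$. For a good approximation, $Q(\zeta)=1-(1-\zeta)P(\zeta)$ satisfies (3).

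The argument of Lemma \ref{lem:basis} shows that $\|Q(\K)\|$ does not depend on the basis. Assume (3) and write $1-Q(\zeta)=(1-\zeta)P(\zeta)$. Then $P(\K)\sum_nQ(\K)^n$ inverts $1-\K$. By causality, (3) also holds for the compression of $\K$ to any subinterval of $(0,T)$. On $(T/2,T)$ the weight is comparable to $1$. Shifting the basis, we see that the compression of $1-\K$ to any subinterval of $(T/2,\infty)$ of length at most $T/2$ is invertible. Solving on successive intervals gives (1).
\end{proof}

\begin{corollary}\label{cor:convex}
The set $\{(\frac1p,\frac\kappa p):(A,B)\in\SMR_{p,\kappa}\}$ is convex, and it is relatively open in every segment of admissible points. In particular, $I(A,B)$ is an open interval.
\end{corollary}

\begin{proof}
Conditional expectation onto the progressive $\sigma$-algebra is contractive for all $(p,\kappa)$. So the Stein--Weiss interpolation theorem shows that $\log\|Q(\K)\|$ is a convex function of $(\frac1p,\frac\kappa p)$. Hence Proposition \ref{prop:spec}(3) is an open condition along segments. Given two points of the set, apply the proof of (2)$\Rightarrow$(3) in the direct sum of the two spaces. This gives one polynomial for both points, and convexity follows.
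\end{proof}

\section{Extrapolation to smaller exponents}\label{s:extra}

Here we prove the positive part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:extra}
Let $q\le r\le p<\infty$. If $(A,B)\in\SMR_p$, then $(A,B)\in\SMR_r$.
\end{theorem}

We derive it from an a priori estimate. Its constant is tracked because the estimate is needed again in Section \ref{s:counter}. Let $\beta$ be a real Brownian motion independent of $W$, and put $R_z:=(1-z\K)^{-1}$.

\begin{lemma}\label{lem:apriori}
Let $q\le r\le p<\infty$, and let $\U\subseteq\mathbb C$ be a bounded convex open neighbourhood of $[0,1]$. Suppose that for all $z\in\U$ we have $(A,zB)\in\SMR_p$ and
\begin{equation}\label{eq:test}
\|R_z(x+S\diamond_\beta y)\|_{\X_r(2)}\le C_0(\|x\|_1+\|y\|_{1/2}),\qquad x\in X_1,\ y\in X_{1/2}.
\end{equation}
Then
\begin{equation}\label{eq:apriori}
\|v\|_{\X_r(1)}\le C\|(1-z\K)v\|_{\X_r(1)},\qquad v\in\X_r(1),\ z\in[0,1],
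\end{equation}
where $C$ depends on $B$ only through $\U$, $C_0$ and an upper bound for $\|B\|$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
By Proposition \ref{prop:spec}, $R_z$ exists and is uniformly bounded on $\X_p(2)$ for $z$ in a convex neighbourhood $\U$ of $[0,1]$, and $(A,zB)\in\SMR_p$ for these $z$. H\"older's inequality gives \eqref{eq:test}. By \eqref{eq:apriori} and the method of continuity, Proposition \ref{prop:spec}(2) holds on $\X_r(1)$.
\end{proof}

In the rest of this section the hypotheses of Lemma \ref{lem:apriori} are in force. A Hilbert space embeds into an $L^r$-space, so if $q=2<r$ we may replace $q$ by $r$. Thus either $q>2$ or $q=r=2$. We regard $X_1$ as a subspace of $L^q(\OO)$.

\subsection{A martingale in the initial time}

Let $z\in\U$. The identity $R_zv(t)=v(t)+zS\diamond(BR_zv)(t)$ defines $R_zv(t)\in L^p(\Omega;X_{1/2})$ for every $t$, continuously in $(v,v(t))$. For $x\in X_1$ and $s\le t$ put
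\[\Xi(t,s)x:=R_z(\one_{[s,\infty)}x)(t),\qquad\Phi(t,s)x:=R_z(\one_{[s,\infty)}S(\cdot-s)x)(t).\]
So $\Phi(\cdot,s)x$ solves the homogeneous equation for $(A,zB)$ with value $x$ at time $s$. Since $R_z$ is a limit of polynomials in $\K$, both variables are functionals of the increments of $W$ on $[s,t]$, and these functionals depend only on $t-s$. For the same reason, $\F_s$-measurable scalar factors in $L^p(\Omega)$ can be pulled out of $R_z$ in these formulas.

On a separate copy $\widetilde\Omega$ of $\Omega$ we define, for $\tau\in[0,1]$,
\[M(\tau):=\Xi(1,1-\tau),\qquad\Psi(\tau):=\Phi(1,1-\tau),\qquad Y:=L^r(\widetilde\Omega;L^q(\OO)).\]
We set $M(\tau):=0$ for $\tau<0$.

For $s'\le s\le t$ we have
\[\Xi(t,s')x=x+z\int_{s'}^tS(t-\sigma)B\,\Xi(\sigma,s')x\,dW(\sigma).\]
Conditioning on the increments of $W$ after time $s$ removes the integral over $[s',s]$. By uniqueness, this conditional expectation of $\Xi(t,s')x$ equals $\Xi(t,s)x$. Hence $(M(\tau)x)_{\tau\in[0,1]}$ is a martingale. Taking $s'=0$ and $s=t-1$, and integrating over $t\in(1,2)$, we obtain from \eqref{eq:test} that
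\begin{equation}\label{eq:M1}
\|M(1)x\|_Y\lesssim\|x\|_1,\qquad z\in\U.
\end{equation}
The filtration is Brownian, so $\tau\mapsto M(\tau)x$ is continuous from $[0,1]$ to $Y$. The map $z\mapsto M(\tau)x$ is holomorphic in $L^r(\widetilde\Omega;X_{1/2})$ and bounded in $L^r(\widetilde\Omega;X_1)$, hence holomorphic in $Y$.

Let $x\in D(A^2)$. Applying $R_z$ to
\[\one_{[s,\infty)}S(\cdot-s)x=\one_{[s,\infty)}x-\int_0^\infty\one_{[s+h,\infty)}AS(h)x\,dh\]
gives $\Psi(\tau)x=M(\tau)x-\int_0^\tau M(\tau-h)AS(h)x\,dh$. In particular $\Psi(\cdot)x$ is continuous in $Y$. Inserting $x=S(t_k)x+\int_0^{t_k}AS(h)x\,dh$ in the first term, we get
\begin{equation}\label{eq:Psi}
\Psi(\tau)x=M(\tau)S(t_k)x+\int_0^{t_k}\big(M(\tau)-M(\tau-h)\big)AS(h)x\,dh,\qquad\tau\in J_k.
\end{equation}

\subsection{Maximal estimates}

\begin{lemma}\label{lem:modulus}
Let $q>2$ and $z\in\U$. There is an $\varepsilon>0$ such that for all $k\geq 0$, $0<h\le t_k$ and $x\in X_1$,
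\[\big\|\sup_{\tau\in J_k}|M(\tau)x-M(\tau-h)x|\big\|_Y\lesssim(h/t_k)^\varepsilon\|x\|_1.\]
\end{lemma}

\begin{proof}
By \eqref{eq:Doob} and \eqref{eq:M1}, the estimate holds with $\varepsilon=0$, uniformly on $\U$. In particular we may assume $h\le t_k/4$.

\emph{Step 1: small $z$.} Fix $\frac1q<\theta'<\theta<\frac12$ and put $\kappa=r\theta-1$. Since $r\ge q$, the pair $(r,\kappa)$ is admissible. On a small disc around $0$ we have $\|R_z\|\le2$ on $\X_{r,\kappa}(1)$. For $t\ge h$, the variable $R_z(\one_{[0,h)}x)(t)$ has the law of $M(t)x-M(t-h)x$. Hence
\[\int_h^1t^\kappa\|M(t)x-M(t-h)x\|_Y^r\,dt\lesssim h^{r\theta}\|x\|_1^r,\qquad 0<h<1.\]
For $F(t):=M(t_kt)x$ this gives $\|F-F(\cdot-\delta)\|_{L^r(\frac14+\delta,1;Y)}\lesssim\delta^\theta\|x\|_1$ for $0<\delta<\frac34$. By the inequalities of Minkowski and H\"older, again using $r\ge q$,
\[\Big\|\Big(\int_{1/4}^1\int_{1/4}^1\frac{|F(t)-F(t')|^q}{|t-t'|^{1+\theta'q}}\,dt\,dt'\Big)^{1/q}\Big\|_Y\lesssim\|x\|_1.\]
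Apply the embedding $W^{\theta',q}\hookrightarrow C^{\theta'-1/q}$ pointwise on $\widetilde\Omega\times\OO$, and recall that $F$ is continuous in $Y$. The assertion follows with $\varepsilon=\theta'-\frac1q$.

\emph{Step 2: general $z$.} For a finite set $\Sigma\subseteq J_k$, the family $(M(\tau)x-M(\tau-h)x)_{\tau\in\Sigma}$ is a holomorphic function of $z\in\U$ with values in $Y(\ell^\infty_\Sigma)$. Its norm is $\lesssim\|x\|_1$ on $\U$, and $\lesssim(h/t_k)^{\theta'-1/q}\|x\|_1$ on a fixed disc. The logarithm of the norm is subharmonic. The two-constants theorem gives the assertion with $\varepsilon=(\theta'-\frac1q)\omega(z)$, where $\omega(z)>0$ is the harmonic measure of the disc.
\end{proof}

By this lemma and density, if $q>2$ then \eqref{eq:Psi} holds for all $x\in X_1$ and $\Psi(\tau)\in\calL(X_1,Y)$. Put $\Psi^*x:=\sup_{0<\tau\le1}|\Psi(\tau)x|$. We estimate this maximal function along stochastic convolutions.

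\begin{lemma}\label{lem:max}
Let $q>2$ and $z\in\U$. Let $u=S\diamond G$ be driven by a cylindrical Brownian motion in a Hilbert space $H'$. Then
\[\E\int_0^1\|\Psi^*u(s)\|_Y^r\,ds\lesssim\E\int_0^1\|G(s)\|_{\gamma(H',X_{1/2})}^r\,ds.\]
\end{lemma}

\begin{proof}
The first term in \eqref{eq:Psi} is dominated by the conditional expectation at time $\tau$ of $\sup_k|M(1)S(t_k)x|$. By Lemma \ref{lem:modulus}, the supremum over $\tau\in J_k$ of the second term has $Y$-norm $\lesssim\sum_{j>k}2^{\varepsilon(k-j)}\|t_jAS(t_j)x\|_1$. Since $r\ge q$, we have $\|\sup_k|f_k|\|_Y\le\|(f_k)\|_{\ell^q(Y)}$. Thus \eqref{eq:Doob} and Young's inequality give
\[\|\Psi^*x\|_Y\lesssim\big\|\sup_k|M(1)S(t_k)x|\big\|_Y+\|(t_kAS(t_k)x)_k\|_{\ell^q(X_1)}.\]

Take $x=u(s)$ and put $u_k(s):=\E(u(s)|\F_{(s-t_k)^+})$. Using \eqref{eq:Doob} on $\Omega$, pointwise on $\widetilde\Omega$, and then \eqref{eq:M1}, we obtain
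\[\E\big\|\sup_k|M(1)u_k(s)|\big\|_Y^r\lesssim\E\|u(s)\|_1^r.\]
The integral of the right-hand side is controlled by Proposition \ref{prop:add}.

It remains to bound the sequences $S(t_k)u-u_k$ and $t_kAS(t_k)u$ in $L^r(\Omega\times(0,1);\ell^q(X_1))$. They are stochastic convolutions of $G$ with the kernels
\[\Theta_k(\tau)=S(t_k+\tau)-\one_{\tau>t_k}S(\tau)\qquad\text{and}\qquad\Theta_k(\tau)=t_kAS(t_k+\tau),\]
respectively. In both cases analyticity gives $\|\Theta_k(\tau)y\|_1\lesssim2^{j-k}\|S(t_{j+2})y\|_1$ if $j<k$ and $\tau\in J_j$, and also if $j=k$ and $\tau\le t_k$. With $a_j:=t_j^{1/2}\|S(t_j)G\|_{\gamma(H',X_1)}\one_{(0,1)}$ it follows that
\[\Big(\int_0^s\|\Theta_k(s-\sigma)G(\sigma)\|^2_{\gamma(H',X_1)}d\sigma\Big)^{1/2}\lesssim\sum_{j\le k}2^{j-k}\big(\mathcal M(a_{j+2}^2)(s)\big)^{1/2}.\]
Now apply, in this order, \eqref{eq:BDG} in $\ell^q(X_1)$ with type $2$ in each coordinate, Young's inequality in $k$, the Fefferman--Stein inequality in $L^{r/2}(\ell^{q/2})$, and \eqref{eq:cotype}.
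\end{proof}

\subsection{The a priori estimate}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
The hypotheses also hold for $tB$ with $t\in[0,1]$, so it suffices to prove \eqref{eq:apriori} for $z=1$. We have $R_1v=v+R_1(S\diamond Bv)$ on the dense subspace $\X_p(1)$ of $\X_r(1)$. It is therefore enough to show
\begin{equation}\label{eq:goal}
\|R_1(S\diamond g)\|_{\X_r(1)}\lesssim\|g\|_r:=\|g\|_{L^r_0(1;\gamma(H,X_{1/2}))}
\end{equation}
for finite rank adapted step processes $g$ with values in $D(A^2)$.

\emph{Step 1: independent forcing.} We use the Gaussian rotation from Mehler's formula. Fix a real $z>1$ in $\U$, and put $a=1/z$ and $b=\sqrt{1-a^2}$. Adjoin an independent copy $\widehat W$ of $W$. Then $W_1=aW+b\widehat W$ and $W_2=bW-a\widehat W$ are independent. Let $u$ solve
\[u=zS\diamond_{W_1}Bu+S\diamond_{W_2}g.\]
Its average $\bar u$ over $\widehat W$ satisfies $\bar u=\K\bar u+bS\diamond g$. So \eqref{eq:goal} follows once we show $\|u\|_{\X_r(1)}\lesssim\|g\|_r$. We rename $(W_1,W_2)$ as $(W,W')$, so that $u=R_z(S\diamond_{W'}g)$.

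\emph{Step 2: a representation.} For $s\le t\le1$ we claim that
\begin{equation}\label{eq:rep}
R_z\big(S\diamond_{W'}(\one_{[0,s]}g)\big)(t)=\int_0^s\Phi(t,\sigma)g(\sigma)\,dW'(\sigma)=:Z_t(s).
\end{equation}
Here the integrand is defined by linearity. The integral is an It\^o integral in the filtration generated by $\F_\sigma$ and the whole of $W$, for which $W'$ is still a Brownian motion. To prove \eqref{eq:rep}, approximate the argument of $R_z$ by $\sum_j\one_{[s_j,\infty)}S(\cdot-s_j)\int_{s_{j-1}}^{s_j}g\,dW'$ along partitions of $[0,s]$. Applying $R_z$ termwise gives Riemann sums for $Z_t(s)$, and these converge by the continuity of $\Psi(\cdot)y$ for $y\in D(A^2)$.

After time $s$, the left-hand side of \eqref{eq:rep} solves the homogeneous equation with initial value $u(s)$. For almost every $s$ we have $u(s)\in L^p(\Omega;X_1)$. If $q>2$, approximation of $u(s)$ by simple random variables therefore shows the following. Given $\F_s$, the pair $(Z_t(s),\Phi(t,s)g(s))$ has the law of $(\Psi(t-s)x,\Psi(t-s)y)$ at $x=u(s)$, $y=g(s)$.

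\emph{Step 3: a square function.} The conditioning argument for \eqref{eq:M1}, applied to $(W,\beta)$, bounds $R_z(S\diamond_\beta y)(1)$ in $L^r(\Omega;X_1)$ by $C_0\|y\|_{1/2}$. For $y\in D(A^2)$, \eqref{eq:rep} and \eqref{eq:BDG} turn this into a square function estimate. Applying that estimate to Gaussian sums, we get for finite rank $y:H\to D(A^2)$
\begin{equation}\label{eq:sq}
\Big\|\Big(\int_0^1|\Psi(\tau)y|_H^2\,d\tau\Big)^{1/2}\Big\|_Y\lesssim\|y\|_{\gamma(H,X_{1/2})}.
\end{equation}
If $q=r=2$, then \eqref{eq:rep}, \eqref{eq:sq} and the It\^o isometry finish the proof.

\emph{Step 4: the case $q>2$.} The second derivative of $\|x\|_{L^q}^r$ in the direction $y$ is at most $r(r-1)\|x\|_{L^q}^{r-q}\int_\OO|x|^{q-2}|y|^2$. Apply It\^o's formula \cite{BNVW} to $s\mapsto Z_t(s)$, note that $Z_t(t)=u(t)$, and integrate over $t\in(0,1)$. By Step 2,
\[\|u\|_{\X_r(1)}^r\lesssim\E\int_0^1\mathcal Q(u(s),g(s))\,ds,\]
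where
\[\mathcal Q(x,y):=\widetilde\E\int_0^1\|\Psi(\tau)x\|_{L^q}^{r-q}\int_\OO|\Psi(\tau)x|^{q-2}|\Psi(\tau)y|_H^2\,d\tau.\]
As $r\ge q$, we may replace $|\Psi(\tau)x|$ by $\Psi^*x$ in both places. H\"older's inequality and \eqref{eq:sq} give $\mathcal Q(x,y)\lesssim\|\Psi^*x\|_Y^{r-2}\|y\|^2_{\gamma(H,X_{1/2})}$. The process $u$ is the stochastic convolution of $G=(zBu,g)$ with respect to $(W,W')$. Hence Lemma \ref{lem:max} yields
\[\|u\|_{\X_r(1)}^r\lesssim\big(\|u\|_{\X_r(1)}+\|g\|_r\big)^{r-2}\|g\|_r^2.\]
The left-hand side is finite because $u\in\X_p(1)$. Therefore $\|u\|_{\X_r(1)}\lesssim\|g\|_r$.
\end{proof}

\section{Counterexamples}\label{s:counter}

\subsection{Diagonal models}

Consider a countable index set divided into groups, and \emph{rates} $\lambda_\alpha\in\{4,4^2,\dots\}$ which are distinct within each group. Let $X_1$ be the $\ell^q$-sum of the $\ell^2$-spaces over the groups, with unit vectors $e_\alpha$. Let $X_\theta$ have the norm $\|(\lambda_\alpha^{\theta-1}x_\alpha)\|_1$, and put $Ae_\alpha=\lambda_\alpha e_\alpha$. A pair $(A,B)$ with such an $A$ is called a \emph{diagonal model}. Assumption \ref{ass} holds, and $A$ has a bounded $H^\infty$-calculus of angle $0$. So $(A,0)\in\SMR_p$ for all $p>2$ by \cite{NVW12}. Singleton groups give $X_1=\ell^q$, and finitely many groups give $X_1\simeq\ell^2$ for any $q$.

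\begin{lemma}\label{lem:transfer}
For every diagonal model $(A,B)$ there is a pair $(-\Delta,\widetilde B)$ on $L^q(\R^d)$ which belongs to exactly the same classes $\SMR_{p,\kappa}$.
\end{lemma}

\begin{proof}
Choose a real $\phi\in C_c^\infty(\R^d)$ with $\int\phi^2=2$ such that the $2\pi\mathbb Z^d$-periodization of $\phi^2$ is constant. Assign to the groups disjointly supported $2\pi\mathbb Z^d$-translates of $\phi$. Let $f_\alpha$ be the translate for the group of $\alpha$, multiplied by $\cos(\lambda_\alpha^{1/2}x_1)$. The $f_\alpha$ are orthonormal. Put
\[\iota x:=\sum_\alpha\lambda_\alpha^{-1}x_\alpha f_\alpha,\qquad Pu:=\Big(\lambda_\alpha\int uf_\alpha\Big)_\alpha,\qquad D:=(1-\Delta)\iota-\iota A.\]
Then $P\iota=1$. On bounded sets, the $L^q$- and $L^{q'}$-norms of a lacunary trigonometric series are dominated by the $\ell^2$-norm of its coefficients. By the product rule, integration by parts and duality, $\iota:X_\theta\to W^{2\theta,q}$ and $P:W^{2\theta,q}\to X_\theta$ are bounded for $\theta=0,\frac12,1$. The leading terms in $D$ cancel, so $D:X_{1/2}\to L^q$ is bounded.

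Let $\widetilde B:=\iota BP$, let $\widetilde S$ be generated by $\Delta-1$, and put $Uv:=\widetilde S\diamond(\iota Bv)$. The operator of Proposition \ref{prop:spec} for $(1-\Delta,\widetilde B)$ is $UP$. Comparing the equations for $Uv$ and $\iota\K v$ gives
\[PUv=\K v-P\widetilde S*(D\K v).\]
By \eqref{eq:BDG} and H\"older's inequality, $\|\K v(t)\|_{L^p(\Omega;X_{1/2})}\lesssim t^{\frac12-\frac{1+\kappa}p}\|v\|_{\X_{p,\kappa}(T)}$. So deterministic maximal regularity gives $\|PU-\K\|\lesssim T^{1/2}$ on $\X_{p,\kappa}(T)$ for $T\le1$.

Now $1-zPU$ and $1-zUP$ are invertible simultaneously, with $(1-zPU)^{-1}=1+zP(1-zUP)^{-1}U$ and symmetrically. If either pair is in $\SMR_{p,\kappa}$, its inverses are bounded uniformly in $z\in[0,1]$ and $T\le1$, by causality. Proposition \ref{prop:spec} with small $T$ then gives the same property for the other pair.
\end{proof}

For a real Brownian motion $w$, a scalar process $x$, and a scalar or $X_1$-valued process $v$, write
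\[K^w_\lambda x(t):=\sqrt{2\lambda}\int_0^te^{-\lambda(t-s)}x(s)\,dw(s),\qquad[v]_p:=\sup_{t\geq0}\|v(t)\|_{L^p(\Omega)}.\]

\begin{lemma}\label{lem:upper}
Let $(A,B)$ be a diagonal model with $X_1=\ell^q$ which is a direct sum of finite dimensional pairs. Let $p\ge q$ and $\rho>0$. Suppose that, for each $j$, the operator $\K^j$ maps distinct coordinates into disjoint sets of coordinates. Suppose also that
\begin{equation}\label{eq:power}
[\K^j(xe_\alpha)]_p\le C\rho^j[x]_p
\end{equation}
for all $j$, all $\alpha$ and all adapted $x$ independent of $W$. Then $(A,bB)\in\SMR_p$ for $0<b<1/\rho$.
\end{lemma}

\begin{proof}
The process $v=x+S\diamond_\beta y$ in \eqref{eq:test} is independent of $W$, and $[v_\alpha]_p\lesssim|x_\alpha|+\lambda_\alpha^{-1/2}|y_\alpha|$. By disjointness and Minkowski's inequality, $[\K^jv]_p\lesssim\rho^j(\|x\|_1+\|y\|_{1/2})$.

Let $B_n$ agree with $B$ on the first $n$ summands and vanish on the others. Then $(A,zbB_n)\in\SMR_p$ for all $z$, since the multiplicative part is a finite dimensional linear SDE. Summing the Neumann series gives \eqref{eq:test} for $bB_n$ with $r=p$, uniformly in $n$, on a disc $\U$ of radius larger than $1$. So \eqref{eq:apriori} holds uniformly in $n$. It passes to $bB$ because $B_n\to B$ strongly. The method of continuity and Proposition \ref{prop:spec} finish the proof.
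\end{proof}

\subsection{The right endpoint}

The next example is modelled on \cite{BV}.

\begin{proposition}\label{prop:right}
For every $p_+\in[2,\infty)$ there is a diagonal model on $\ell^2$ with $I(A,B)=(2,p_+)$.
\end{proposition}

\begin{proof}
Take one group, $\lambda_n=4^n$, a real Brownian motion $w$, and $B=b\sqrt{2A}$ with $b^2(p_+-1)=1$. Then $(\K v)_n=bK^w_{\lambda_n}v_n$. Conditionally on $x$, the It\^o isometry and \eqref{eq:hyper} apply to $(K_\lambda^w)^jx(t)$. They give \eqref{eq:power} with $\rho=b\sqrt{p-1}$. So $(2,p_+)\subseteq I(A,B)$ by Lemma \ref{lem:upper} with $q=2$.

For $v(t)=e^{-\lambda_nt}e_n$, the solution of $u=\K u+v$ is a geometric Brownian motion with $\E\|u(t)\|_1^p=\exp(p\lambda_nt(b^2(p-1)-1))$. If $p\ge p_+$, then $\|u\|_{\X_p(1)}\ge1$, whereas $\|v\|_{\X_p(1)}\to0$ as $n\to\infty$.
\end{proof}

\subsection{A building block}\label{ss:block}

Fix $\nu>2$. For an integer $L\ge2$ put $m:=(\nu-1)^{L/2}$, and choose a power $\Lambda$ of $4$ with
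\[m\le\Lambda^{\frac12-\frac1\nu}\le2m.\]
Then $\Lambda\ge(\nu-1)^L$, and we take $L$ so large that $\Lambda\ge2L$. A \emph{block of rate $\lambda$} is an operator $K^{w'}_{\lambda/\Lambda}(K^w_\lambda)^L$, where $w,w'$ are independent Brownian motions. The first $L$ steps create large $\nu$-th moments. The slow last step averages them out if the input persists in time, but not if the input is a short pulse. The next two lemmas quantify this.

\begin{lemma}\label{lem:blockup}
There is a $C_\nu\ge1$ such that, with $\Gamma:=C_\nu L^{1/2}$, every block $\mathcal T$ satisfies
\[\E|\mathcal Tx(t)|^\nu\le\Gamma^\nu\,(\mu*|x|^\nu)(t)\]
for deterministic $x\in L^\nu_{\rm loc}([0,\infty))$. Here $\mu$ is a measure on $\R_+$ of mass at most $1$ which does not depend on $x$ or $t$.
\end{lemma}

\begin{proof}
By scaling, let $\lambda=1$. All functions are extended by zero to negative times. We have
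\[Z(\sigma):=(K_1^w)^Lx(\sigma)=2^{L/2}\int_{0<s_1<\dots<s_L<\sigma}e^{-(\sigma-s_1)}x(s_1)\,dw(s_1)\cdots dw(s_L).\]
Thus $\E|Z|^2=\varphi*|x|^2$, where $\varphi(\tau)=2^L\tau^{L-1}e^{-2\tau}/(L-1)!$ is a probability density. Put $\psi(\tau):=2\Lambda^{-1}e^{-2\tau/\Lambda}$. Given $w$, the variable $\mathcal Tx(t)$ is Gaussian, so
\[\E|\mathcal Tx(t)|^\nu\lesssim_\nu\E(\psi*|Z|^2)(t)^{\nu/2}.\]

Let $\ell:=L\log(2\nu-2)$, and split $Z=Z'+Z''$ according to whether $\sigma-s_1\le\ell$ or not. Since $\int e^\tau\varphi(\tau)\,d\tau=2^L$, the function $\varphi_1:=m^2\varphi\one_{(\ell,\infty)}$ has integral at most $m^2e^{-\ell}2^L=1$. By \eqref{eq:hyper} and Jensen's inequality,
\[\E|Z'|^\nu\le m^\nu\,\varphi*|x|^\nu,\qquad\E(\psi*|Z''|^2)^{\nu/2}\le\psi*\varphi_1*|x|^\nu.\]

The quantity $(\psi*|Z'|^2)(t)$ is an average over $\tau\in[0,\ell)$ of the sums $\sum_{i\geq0}a_i|Z'(\sigma_i)|^2$, where $\sigma_i=t-\tau-i\ell$ and $a_i=(1-e^{-2\ell/\Lambda})e^{-2i\ell/\Lambda}$. The variables $Z'(\sigma_i)$ are independent, $\sum_i a_i=1$ and $a_i\le2\ell/\Lambda$. By \eqref{eq:Ros},
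\[\E\Big(\sum_ia_i|Z'(\sigma_i)|^2\Big)^{\nu/2}\lesssim_\nu\big(1+(2\ell/\Lambda)^{\frac\nu2-1}m^\nu\big)\sum_ia_i(\varphi*|x|^\nu)(\sigma_i).\]
As $m^\nu\le\Lambda^{\frac\nu2-1}$, the first factor on the right is $\lesssim_\nu L^{\nu/2}$. The lemma follows with $\mu=\frac12\psi*(\varphi+\varphi_1)$.
\end{proof}

\begin{lemma}\label{lem:blocklow}
Let $x_0(t)=e^{-\lambda t}$ and $x_j=\mathcal T_jx_{j-1}$, where $\mathcal T_1,\mathcal T_2,\dots$ are independent blocks of rates $\lambda,\lambda/\Lambda,\dots$. There is a number $\xi\gtrsim L^{-1/4}\Lambda^{-1/2}\|h_L\|_{L^\nu}$, independent of $n$ and $\lambda$, such that
\[\|x_n(t)\|_{L^\nu}\ge e^{-2}\xi^n,\qquad\Lambda^n/\lambda\le t\le2\Lambda^n/\lambda.\]
\end{lemma}

\begin{proof}
Put $s_0=0$ and $s_j=s_{j-1}+L\Lambda^{j-1}/\lambda$, so that $s_n\le\Lambda^n/\lambda$. Condition on the increments over $[s_{j-1},s_j]$ of the two Brownian motions of $\mathcal T_j$, for all $j$. This restricts each stochastic integral to its window. By induction, for $t\ge s_j$ the conditional expectation of $x_j(t)$ is
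\[\eta_1\cdots\eta_j\,e^{-\lambda\Lambda^{-j}(t-s_j)}.\]
Here the $\eta_j$ are independent copies of $\eta=K^{w'}_{1/\Lambda}Z(L)$, where
\[Z(\sigma)=(K_1^w)^L(e^{-\cdot})(\sigma)=e^{-\sigma}(2\sigma)^{L/2}(L!)^{-1/2}h_L(w(\sigma)/\sqrt\sigma).\]
Jensen's inequality gives the claim with $\xi:=\|\eta\|_{L^\nu}$. Finally, $\eta$ is Gaussian given $w$, and $e^\sigma Z(\sigma)$ is a martingale. Together with Stirling's formula this yields
\[\Lambda^{1/2}\xi\gtrsim\Big\|\int_{L/2}^{L/2+1}Z(\sigma)\,d\sigma\Big\|_{L^\nu}\gtrsim\|Z(L/2)\|_{L^\nu}\eqsim L^{-1/4}\|h_L\|_{L^\nu}.\qedhere\]
\end{proof}

Let $\theta>1/\nu$. Then $\xi\Lambda^\theta\gtrsim L^{-1/4}(\nu-1)^{L(\theta-1/\nu)}\|h_L\|_{L^\nu}/m$. By \eqref{eq:Hermite} the right-hand side grows exponentially along a subsequence. So we can choose $L$, depending on $\nu$ and $\theta$, such that
\begin{equation}\label{eq:gap}
\xi\Lambda^\theta>\Gamma.
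\end{equation}

\subsection{The cascade}\label{ss:cascade}

Given positive integers $N_n$, we build a finite rooted tree for each $n\ge1$. Put $\lambda_{n,j}:=\Lambda^{n^2+n-j}$ for $0\le j\le n$. The root has rate $\lambda_{n,0}$ and is called the \emph{joint} of generation $0$. To every joint of generation $j<n$ attach $N_n$ disjoint paths with $L+1$ nodes each. The first $L$ nodes of a path have rate $\lambda_{n,j}$ and share one Brownian motion. The last node has rate $\lambda_{n,j+1}$, has a Brownian motion of its own, and is a joint of generation $j+1$. All these Brownian motions are independent, and together they form $W$.

Let $w_\alpha$ be the Brownian motion of the node $\alpha$, and let $\alpha^-$ be its parent. Put $c_\alpha=N_n^{-1/q}$ for the first node of a path, and $c_\alpha=1$ otherwise. Let $X_1$ be $\ell^q$ over the disjoint union of the trees, and define $B$ by
\[(Bx\,dW)_\alpha=c_\alpha\sqrt{2\lambda_\alpha}\,x_{\alpha^-}\,dw_\alpha,\qquad\text{so that}\qquad(\K v)_\alpha=c_\alpha K^{w_\alpha}_{\lambda_\alpha}v_{\alpha^-}.\]
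Both expressions are zero at the roots. The sum of $c_\alpha^q$ over the children of any node is at most $1$, so $B\in\calL(X_1,\gamma(H,X_{1/2}))$. Nodes at the same depth of one tree have the same rate. Hence \eqref{eq:BDG} gives
\begin{equation}\label{eq:crude}
[\K v]_p\le C_p[v]_p\quad\text{if $v$ is supported at one depth of one tree}.
\end{equation}

Let $\varrho(p,\kappa)$ be the spectral radius of $\K$ on $\X_{p,\kappa}(1)$. For $|\zeta|=1$, multiplication of each coordinate by $\zeta^{\rm depth}$ conjugates $\K$ to $\zeta\K$. So the spectrum is rotation invariant, and Proposition \ref{prop:spec} shows that for $b>0$
\begin{equation}\label{eq:radius}
(A,bB)\in\SMR_{p,\kappa}\iff b\,\varrho(p,\kappa)<1.
\end{equation}
As in Corollary \ref{cor:convex}, $\log\varrho$ is a convex function of $(\frac1p,\frac\kappa p)$.

\subsection{The left endpoint}

\begin{proposition}\label{prop:left}
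Let $2<p_-<q$. There is a diagonal model on $\ell^q$ whose set of exponents is $(p_-,\infty)$.
\end{proposition}

\begin{proof}
Use the cascade with $\nu=q$ and $N_n=2^{n^2}$, where $L$ satisfies \eqref{eq:gap} for $\theta=1/p_-$.

\emph{Step 1: concentration.} Let $p\ge2q$. Let $\alpha$ be a joint of the $n$-th tree with at least $k\ge1$ generations below it. Let $x$ be independent of the Brownian motions below $\alpha$, and put
\[V(t):=\|\K^{k(L+1)}(xe_\alpha)(t)\|_{\ell^q}^q.\]
This is the average of the $q$-th powers of the moduli of $N_n^k$ variables, each obtained from $x$ by $k$ successive independent blocks. Grouping them by the first block shows that, given $x$, $V(t)$ is an average of $N_n$ independent identically distributed variables. Since $L^{p/q}$ has type $2$, symmetrization and \eqref{eq:crude} give
\begin{equation}\label{eq:conc}
\|V(t)-\E(V(t)|x)\|_{L^{p/q}}\le N_n^{-1/2}C_{p,L}^n[x]_p^q.
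\end{equation}
The factor on the right tends to zero faster than any exponential in $n$.

\emph{Step 2: upper bound.} Applying Lemma \ref{lem:blockup} conditionally $k$ times, we get $\E(V|x)\le\Gamma^{qk}\mu_k*|x|^q$, where $\mu_k$ has mass at most $1$. With \eqref{eq:conc} this gives
\[[\K^{k(L+1)}(xe_\alpha)]_p\lesssim_{p,L}\Gamma^k[x]_p.\]
For an arbitrary node and an arbitrary power of $\K$ there are, in addition, at most $L$ steps before the first joint and at most $L$ steps after the last one. They are covered by \eqref{eq:crude}. The process reaching the first joint is independent of the Brownian motions below it. Hence \eqref{eq:power} holds with $\rho=\Gamma^{1/(L+1)}$. By Lemma \ref{lem:upper} and \eqref{eq:radius},
\[\varrho(p,0)^{L+1}\le\Gamma\qquad\text{for all }p\ge2q.\]

\emph{Step 3: lower bound.} In Step 1 take the root of the $n$-th tree, $k=n$, and $x(t)=e^{-\lambda t}$ with $\lambda=\lambda_{n,0}$. Lemma \ref{lem:blocklow} gives $\E V(t)\ge e^{-2q}\xi^{nq}$ on the interval $[\Lambda^n/\lambda,2\Lambda^n/\lambda]\subseteq(0,1)$. By \eqref{eq:conc} and Chebyshev's inequality, for large $n$ and each such $t$ we have $V(t)\ge\frac12\E V(t)$ with probability at least $\frac12$. Consequently,
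\[\|\K^{n(L+1)}(xe_\alpha)\|_{\X_{p_-}(1)}\gtrsim\xi^n(\Lambda^n/\lambda)^\theta,\qquad\|xe_\alpha\|_{\X_{p_-}(1)}\le\lambda^{-\theta}.\]
Therefore $\varrho(p_-,0)^{L+1}\ge\xi\Lambda^\theta>\Gamma$.

\emph{Step 4: conclusion.} We have shown $\varrho(p,0)<\varrho(p_-,0)$ for $p\ge2q$. By log-convexity this holds for all $p>p_-$. Let $b=1/\varrho(p_-,0)$. By \eqref{eq:radius}, the interval $I(A,bB)$ contains $(p_-,\infty)$ and does not contain $p_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). Assume (1) and $I\ne\varnothing$. By Corollary \ref{cor:convex}, $I=(p_-,p_+)$. If $q=2$, Theorem \ref{thm:extra} gives $p_-=2$ and $(A,B)\in\SMR_2$. If $q>2$ and $p_-\ge q$, it gives $q\in I$, which is impossible. This proves (3). Conversely, for $q=2$ Corollary \ref{cor:convex} shows that $(A,B)\in\SMR_2$ implies $I(A,B)\ne\varnothing$.

Finally, the set of exponents of a direct sum of two diagonal models is the intersection of their sets. So Propositions \ref{prop:right} and \ref{prop:left}, together with the case $B=0$, realize every set in (3) by a diagonal model. Lemma \ref{lem:transfer} gives (2).
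\end{proof}

\section{Weighted inequalities}\label{s:weights}

In Proposition \ref{prop:left}, the branching served to make $q$-th moments visible to a smaller time exponent. A power weight changes the scaling in time and leaves the moment unchanged. Branching is therefore not needed for weights, and the cascade works on a Hilbert space.

\begin{proposition}\label{prop:weight}
Let $p>2$ and $0<\kappa_0<\frac p2-1$. There is a diagonal model on $\ell^2$ which, for $\kappa\in[0,\frac p2-1)$, belongs to $\SMR_{p,\kappa}$ if and only if $\kappa<\kappa_0$.
\end{proposition}

\begin{proof}
Use the cascade of Subsection \ref{ss:cascade} with $q=2$, $N_n=1$ and $\nu=p$. Choose $L$ such that \eqref{eq:gap} holds for $\theta=(1+\kappa_0)/p$. Group the nodes by their depth modulo $L+1$. The rates within each of these finitely many groups are distinct, so we obtain a diagonal model for every value of $q$.

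Each tree is now a single path. Lemma \ref{lem:blockup} for complete blocks, and \eqref{eq:crude} for the at most $2L$ remaining steps, give \eqref{eq:power} with $\rho=\Gamma^{1/(L+1)}$. Thus $\varrho(p,0)^{L+1}\le\Gamma$ by Lemma \ref{lem:upper} and \eqref{eq:radius}.

Let $v(t)=e^{-\lambda t}e_\alpha$, where $\alpha$ is the $n$-th root and $\lambda=\lambda_{n,0}$. By Lemma \ref{lem:blocklow},
\[\|\K^{n(L+1)}v\|_{\X_{p,\kappa_0}(1)}\gtrsim\xi^n(\Lambda^n/\lambda)^\theta,\qquad\|v\|_{\X_{p,\kappa_0}(1)}\lesssim\lambda^{-\theta}.\]
Hence $\varrho(p,\kappa_0)^{L+1}\ge\xi\Lambda^\theta>\Gamma\geq\varrho(p,0)^{L+1}$. By log-convexity, $\varrho(p,\kappa)<\varrho(p,\kappa_0)$ holds exactly for $\kappa<\kappa_0$. By \eqref{eq:radius}, the pair $(A,B/\varrho(p,\kappa_0))$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
By Corollary \ref{cor:convex}, the set of weights is a relatively open subinterval of $[0,\frac p2-1)$. If it is nonempty, it contains $0$ by Lemma \ref{lem:basis}. So it has the stated form. The value $\kappa_0=\frac p2-1$ occurs for $B=0$. The value $\kappa_0=0$ is given by Proposition \ref{prop:right} with $p_+=p$, and all other values by Proposition \ref{prop:weight}. Lemma \ref{lem:transfer} transfers these examples to the Laplacian on $L^q(\R^d)$.
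\end{proof}

\end{document}
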